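# THE STABILITY REGION OF TREE ALGORITHMS WITH BLOCKED ACCESS

Claude

*Autonomous unpublished manuscript*

For tree collision resolution algorithms with fair splitting and blocked access, periodic fluctuations leave a gap between the known conditions for stability and for instability. We determine the type of the backlog chain for all arrival rates except two critical values $\lambda_1<\lambda_2$, which are given by a variational formula. The chain is positive recurrent below $\lambda_1$, transient above $\lambda_2$, and null recurrent in between. For the binary algorithm of Capetanakis, Tsybakov and Mikhailov, $\lambda_1\approx0.34657355$ and $\lambda_2\approx0.34657363$. In particular, this algorithm is null recurrent at the rate $(\log2)/2$ that is commonly quoted as its throughput.

**1. Introduction.** Let $Q\ge2$ and $K\ge1$ be integers. Suppose that $n$ packets descend the infinite $Q$-ary tree along independent, uniformly distributed paths. A node is a *collision* if more than $K$ packets visit it. Put

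$$L_n:=1+\sum_{v\text{ a collision}}c_v,$$

where the costs $c_v$ are given by one of the following rules:

(i) $c_v=Q$;

(ii) $Q=2$ and $c_v=1$;

(iii) $Q=2$, $K=1$, and $c_v=1$ if no packet visits the first child of $v$, $c_v=2$ otherwise.

Then $L_n$ is the number of slots that a tree algorithm needs to transmit $n$ packets over a channel that can decode up to $K$ packets per slot. Rule (i) describes the standard algorithm [1, 9, 12], rule (ii) the algorithm with successive interference cancellation [11, 14], and rule (iii) Massey's modified algorithm [8].

New packets arrive in a Poisson stream of rate $\lambda>0$. Under *blocked access* they wait until the current resolution interval has ended. The numbers $X_k$ of packets in the successive intervals form an irreducible Markov chain on $\mathbb N_0$: given $X_k=n$, the variable $X_{k+1}$ is mixed Poisson with parameter $\lambda L_n$. The supremum of the rates for which $X$ is positive recurrent is the *maximum stable throughput*.

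The classical drift argument gives stability for $\lambda<\lambda_-$ and instability for $\lambda>\lambda_+$, where $\lambda_-$ and $\lambda_+$ are the lower and upper limits of $n/EL_n$; see Mathys and Flajolet [9]. These limits differ, since $EL_n/n$ is asymptotically periodic in $\log n$. To our knowledge, the type of $X$ has not been determined for any rate between them, so that the maximum stable throughput has remained unknown even for the binary algorithm of [1, 12].

We first study the mean and the large deviations of the interval length (Section 2). For $\lambda_-<\lambda<\lambda_+$ the chain moves between a geometric sequence of metastable states (Section 3), and a comparison of the barriers on the two sides of these states yields the classification (Section 4). For the binary algorithm we then locate both thresholds to within $10^{-9}$ (Section 5).

**2. The length of a resolution interval.** Throughout, $N$ denotes a power $Q^j$, $j\in\mathbb N_0$, and "increasing" and "decreasing" are meant in the weak sense. Let $T(z)$ be the total cost $L_n-1$ when $n$ is Poisson with mean $z$. An additional packet never lowers the cost, so we may take $T(z)$ to be increasing in $z$. The subtrees rooted at level $j$ are independent, and the nodes above them cost at most $Q(N-1)/(Q-1)\le2N$. Hence

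$$(1)\qquad \sum_{i=1}^NT_i(z)\le T(Nz)\le\sum_{i=1}^NT_i(z)+2N$$

with independent copies $T_i(z)$ of $T(z)$.

If $t(z)$ denotes the expected cost of the root, then

$$m(z):=\lim_{N\to\infty}\frac{ET(Nz)}N=\sum_{j\in\mathbb Z}Q^j\,t(Q^{-j}z),$$

and $m(Qz)=Qm(z)$. For sums of this kind we have the Poisson summation formula

$$(2)\qquad \sum_{j\in\mathbb Z}Q^j\varphi(Q^{-j}z)=\frac z{\log Q}\sum_{k\in\mathbb Z}z^{i\omega k}\int_0^\infty\varphi(x)x^{-2-i\omega k}\,dx,\qquad\omega:=\frac{2\pi}{\log Q}.$$

It is valid if $\varphi$ is bounded, continuous and $O(x^2)$ at $0$, and the right-hand side converges absolutely.

LEMMA 1. *The function $m$ is an increasing homeomorphism of $(0,\infty)$. There are $0<p<q<Qp$ such that $m(z)/z$ is strictly decreasing on $[p,q]$ and strictly increasing on $[q,Qp]$.*

PROOF. Suppose first that the cost is a constant $c$. Let $\xi_l$ have the gamma distribution with shape $l$ and scale 1. Then $t=cg$ with $g(z):=P(\xi_{K+1}\le z)$, and the first assertion follows. Integration by parts in (2) gives

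$$(3)\qquad \frac{m(z)}z=\frac c{K!\log Q}\sum_{k\in\mathbb Z}\frac{\Gamma(K-i\omega k)}{1+i\omega k}\,z^{i\omega k},$$

so $m(z)/z$ is real analytic and not constant. Summing the geometric series inside the expectation instead, and writing $\{x\}$ for the fractional part of $x$, we get

$$(4)\qquad \frac{m(z)}z=\frac{cQ}{(Q-1)z}\,EQ^{\lfloor\log_Q(z/\xi_{K+1})\rfloor}=\frac{cQ}{(Q-1)K}\,EQ^{-\{\log_Qz-\log_Q\xi_K\}}.$$

Call a bounded measurable function $F$ of period $\log Q$ *simple* if there are no $y$ and $x_1<x_2<x_3<x_4<x_1+\log Q$ such that the numbers $F(x_i)-y$ strictly alternate in sign. The sawtooth $x\mapsto Q^{-\{x/\log Q\}}$ is simple, and the property is preserved by translations and pointwise limits.

Let $E_1,E_2,\dots$ be independent standard exponential variables. If $F$ is simple, then so is $\tilde F(x):=EF(x+E_l/l)$. Indeed, $e^{-lx}(\tilde F(x)-y)$ is a primitive of $-le^{-lx}(F(x)-y)$. Alternation of $\tilde F-y$ at $x_1,\dots,x_4,x_1+\log Q$ therefore forces alternation of $F-y$ at four intermediate points.

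Now $\sum_{l=K}^nE_l/l$ is distributed as the $K$th largest of $E_1,\dots,E_n$. After subtraction of $\log n$ it converges in distribution to $-\log\xi_K$, which has no atoms. Hence (4) is a simple function of $\log z$. A continuous simple function is monotone on both arcs between a maximum point and a minimum point, and analyticity makes the monotonicity strict.

Under rule (iii),

$$t(z)=2g(z)-e^{-z/2}g(z/2)=\tfrac32g(z)+\tfrac12\bigl(2(1-e^{-z/2})-(1-e^{-z})\bigr).$$

The last term telescopes in the sum that defines $m$. Thus $m(z)=\frac32\tilde m(z)+\frac12z$, where $\tilde m$ belongs to rule (ii), and the assertions carry over. $\square$

The expansion (3) is classical [9]. The representation (4), in which a single random variable is shifted and then discretized, is due to Mohamed and Robert [10], and the sign change argument comes from the theory of variation diminishing transformations [7]. From now on we put

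$$\lambda_-:=p/m(p),\qquad\lambda_+:=q/m(q).$$

This agrees with Section 1 because $EL_n\sim m(n)$; see [9, 10].

We turn to $h(z,\theta):=\log Ee^{\theta T(z)}$, which is finite for $\theta<(\log2)/Q$. To see this, insert the packets one at a time and reveal each path only down to its first node that is not a collision. Given the past, a new packet creates more than $k$ collisions with probability at most $Q^{-Kk}\le2^{-k}$. So $T(z)/Q$ is dominated by a Poisson sum of geometric variables with parameter $1/2$.

By (1), $h(Nz,\theta)/N$ is monotone in $N$. Its limit $H(z,\theta)\in(-\infty,\infty]$ is convex in $\theta$, satisfies $H(Qz,\theta)=QH(z,\theta)$, and

$$(5)\qquad H(z,\theta)\text{ lies between }h(z,\theta)\text{ and }h(z,\theta)+2\theta .$$

Applying (5) at $Nz$, and letting first $\theta\to0$ and then $N\to\infty$, we obtain

$$(6)\qquad \lim_{\theta\to0}H(z,\theta)/\theta=m(z)\quad\text{uniformly for bounded }z.$$

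The rate functions for the two tails are

$$J^+(z,w):=\sup_{\theta\ge0}\bigl(\theta w-H(z,\theta)\bigr),\qquad J^-(z,w):=\sup_{\theta\le0}\bigl(\theta w-H(z,\theta)\bigr).$$

They are nonnegative and convex in $w$, and $J^\pm(Qz,Qw)=QJ^\pm(z,w)$. The function $J^+$ decreases in $z$ and increases in $w$. For $J^-$ it is the other way round.

LEMMA 2. *Let $z,w>0$.*

(a) *We have $J^\pm(z,w)\le(m^{-1}(w)-z)^2/z$, and $J^\pm(z,w)=0$ if $\pm(w-m(z))\le0$. On compact subsets of $(0,\infty)^2$ the function $J^\pm$ is Lipschitz in $w$, uniformly in $z$. It is bounded away from $0$ on any such subset on which $\pm(w-m(z))>0$.*

(b) *If $Y=J^+(z,T(z))$ or $Y=J^-(z,T(z)+2)$, then $Ee^{\gamma Y}\le1/(1-\gamma)$ for $0<\gamma<1$.*

(c) *As $N\to\infty$,*

$$P(T(Nz)+1\ge Nw)\ge e^{-NJ^+(z,w)-o(N)},\qquad P(T(Nz)+1\le Nw)\ge e^{-NJ^-(z,w)-o(N)}.$$

PROOF. The relative entropy of the Poisson law with mean $Nx$ with respect to that with mean $Nz$ is at most $N(x-z)^2/z$. A change of measure and Jensen's inequality therefore give $H(z,\theta)\ge\theta m(x)-(x-z)^2/z$. The choices $x=m^{-1}(w)$ and $x=z$ yield the first two claims in (a). The Lipschitz property follows from convexity and local boundedness, and the last claim from (6).

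By (5) and Chernoff's inequality, $P(T(z)\ge w)\le e^{-J^+(z,w)}$ and $P(T(z)+2\le w)\le e^{-J^-(z,w)}$. Monotonicity in $w$ then gives $P(Y>x)\le e^{-x}$, which implies (b).

For (c) we use Cramér's theorem in the following form [2]: for arbitrary i.i.d. real variables $\zeta_i$ and all $x\in\mathbb R$,

$$\lim_{n\to\infty}n^{-1}\log P(\zeta_1+\dots+\zeta_n\ge nx)=-\sup_{\theta\ge0}\bigl(\theta x-\log Ee^{\theta\zeta_1}\bigr).$$

Fix a large power $M$ of $Q$, and use (1) to compare $T(Nz)$ with a sum of $N/M$ independent copies of $T(Mz)$. Together with (5), this gives the two bounds with $J^+(z,w+2/M)$ and $J^-(z,w-3/M)$ in the exponents. Now let $M\to\infty$. $\square$

**3. Wells and barriers.** Let $Z_k$ be $\lambda$ times the length of the $k$th resolution interval. This is a Markov chain with

$$Z_{k+1}=\lambda\bigl(1+T_k(Z_k)\bigr),$$

where the $T_k$ are independent copies of the process $T$. We allow any starting point $Z_0>0$. The chain is stochastically monotone, and the lengths $Z_k/\lambda$ can be coupled so that they increase with $\lambda$. Since $Z_k=\lambda$ exactly when $X_k\le K$, the type of $X$ is that of the state $\lambda$ for $Z$.

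At large values $Z$ is a small perturbation of the iteration of $f:=\lambda m$. Let $\lambda_-<\lambda<\lambda_+$. By Lemma 1 the fixed points of $f$ are $Q^js$ and $Q^ju$, $j\in\mathbb Z$, for some $p<s<q<u<Qp$, and

$$f(z)>z\ \text{ on }(u/Q,s),\qquad f(z)<z\ \text{ on }(s,u).$$

Thus the points $Q^js$ are attracting. We measure the difficulty of leaving them by a quasipotential in the sense of Freidlin and Wentzell [3]; see Kifer [6] for discrete time. For $x<y$ let

$$V_\lambda(x,y):=\inf\Bigl\{\sum_{i=1}^nJ^+(z_{i-1},z_i/\lambda):\ n\in\mathbb N,\ x=z_0<z_1<\dots<z_n=y\Bigr\}.$$

For $x>y$ use $J^-$ and decreasing paths, and put $V_\lambda(x,x):=0$. The upward and downward *barriers* are

$$(7)\qquad a=a(\lambda):=V_\lambda(p,Qp),\qquad b=b(\lambda):=V_\lambda(q,q/Q).$$

These definitions make sense for every $\lambda>0$.

We need three elementary facts, which we state for the upward direction. First, $V_\lambda$ is subadditive over adjacent intervals. Secondly, it does not increase when the interval is made smaller, because truncating a path does not raise its cost. Thirdly, $V_\lambda(x,y)=0$ if $f(z)\ge z$ on $[x,y]$. Indeed, by Lemma 2(a), steps from $z$ to $w\le f(z)$ are free, and the cost of a step within a $\delta$-neighborhood of a fixed point tends to $0$ with $\delta$; there are only finitely many fixed points in $[x,y]$. For $\lambda_-<\lambda<\lambda_+$ it follows that

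$$(8)\qquad\begin{aligned}a&=V_\lambda(x,Qs)=V_\lambda(s,u)=\lim_{\delta\downarrow0}V_\lambda(s+\delta,u-\delta)&&\text{for }u/Q\le x\le s,\\ b&=V_\lambda(x,s/Q)=V_\lambda(s,u/Q)=\lim_{\delta\downarrow0}V_\lambda(s-\delta,u/Q+\delta)&&\text{for }s\le x\le u.\end{aligned}$$

LEMMA 3. *On $(\lambda_-,\lambda_+)$ the functions $a$ and $b$ are positive and continuous, and $a/b$ decreases strictly from $\infty$ to $0$.*

PROOF. As infima of continuous functions, $a$ and $b$ are upper semicontinuous on $(0,\infty)$. Fix $\lambda\in(\lambda_-,\lambda_+)$, the associated $s,u$, and a small $\delta>0$. By Lemma 2(a), for all $\lambda'$ near $\lambda$, every upward step within $[s+\delta,u-\delta]$ costs at least a fixed positive amount. This shows that $a(\lambda)>0$. It also shows that only paths of bounded length matter for $V_{\lambda'}(s+\delta,u-\delta)$. By the Lipschitz property this quantity is therefore continuous at $\lambda'=\lambda$. It is a lower bound for $a(\lambda')$, so (8) implies that $a$ is lower semicontinuous at $\lambda$. The same argument applies to $b$.

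The function $b$ is increasing, since $J^-$ decreases in $w$. Convexity and $J^+(z,0)=0$ give $a(\lambda')\le(\lambda/\lambda')a(\lambda)$ for $\lambda'>\lambda$. Hence $a/b$ is strictly decreasing. Finally, $a(\lambda_+)=b(\lambda_-)=0$ by the third fact above, and upper semicontinuity gives the limits at the endpoints. $\square$

A *passage* from a set $A$ to a disjoint set $B$ begins with a visit to $A$ and is completed at the next visit to $B$. The following passage begins with the next visit to $A$.

LEMMA 4. *Let $\lambda_-<\lambda<\lambda_+$ and $0<\varepsilon<\min\{a,b\}$. There are $y_-\in(u/Q,s)$, $y_+\in(s,u)$ and $n\in\mathbb N$ such that the following holds for all large $N$.*

(a) *For every starting point and every stopping time $\sigma$, the expected number of passages from $(0,Ns]$ to $(Ny_+,\infty)$ completed by time $\sigma$ is at most $e^{-N(a-\varepsilon)}E\sigma$. For passages from $[Ns,\infty)$ to $(0,Ny_-)$ it is at most $e^{-N(b-\varepsilon)}E\sigma$.*

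(b) *If $Z_0\ge Ny_-$, then with probability at least $e^{-N(a+\varepsilon)}$ the chain reaches $[NQs,\infty)$ within $n$ steps without falling below $Ny_-$. If $Z_0\le Ny_+$, then with probability at least $e^{-N(b+\varepsilon)}$ it reaches $(0,Ns/Q]$ within $n$ steps without exceeding $Ny_+$.*

PROOF. By (8) there are $s<x<y_+<u$ and $0<\gamma<1$ with $\gamma^2V_\lambda(x,y_+)>a-\varepsilon$. By (6) there are $\theta,\kappa>0$ such that

$$(9)\qquad H(z,\theta)-\theta z/\lambda\le-\kappa\qquad\text{for }x\le z\le y_+.$$

Let $[z]$ be the point of $[x,y_+]$ nearest to $z$. Put $W(z):=V_\lambda(x,[z])$ and

$$\Phi(Nz):=\exp\Bigl(N\bigl(\gamma^2W(z)+(1-\gamma)\theta([z]-x)/\lambda\bigr)\Bigr).$$

Then $\Phi$ is increasing and equals 1 on $(0,Nx]$. On $[Ny_+,\infty)$ it has a constant value $\Phi_{\max}$, and $\Phi_{\max}-1\ge e^{N(a-\varepsilon)}$ for large $N$. We claim that, for large $N$ and all starting points,

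$$(10)\qquad E\Phi(Z_1)\le\Phi(Z_0)+1.$$

By monotonicity it is enough to consider $Z_0=Nz$ with $x\le z\le y_+$. Write $Z_1=Nw=\lambda(T+1)$, where $T=T(Nz)$, and let $Y:=J^+(Nz,T)$. If $[w]>z$, then Lemma 2(a) provides a constant $C\ge 0$, independent of $z$ and $N$, such that

$$W(w)-W(z)\le J^+(z,[w]/\lambda)\le J^+\bigl(z,[w]/\lambda-1/N\bigr)+C/N\le(Y+C)/N.$$

The resulting bound is trivial if $[w]\le z$. Further, $\Phi(Z_1)=1$ if $w\le x$, and $[w]\le w$ otherwise. Hölder's inequality, Lemma 2(b), (5) and (9) now give

$$\begin{aligned}E\Phi(Z_1)&\le1+\Phi(Nz)\bigl(Ee^{\gamma(Y+C)}\bigr)^\gamma\bigl(Ee^{\theta(T+1-Nz/\lambda)}\bigr)^{1-\gamma}\\&\le1+\Phi(Nz)\,\frac{e^C}{1-\gamma}\,e^{(1-\gamma)(\theta-\kappa N)}.\end{aligned}$$

This proves (10).

For bounded $\sigma$, sum the increments $\Phi(Z_{k+1})-\Phi(Z_k)$ over those $k<\sigma$ at which a passage is in progress. Each completed passage contributes $\Phi_{\max}-1$, and an incomplete one contributes a nonnegative amount. By (10) the sum has expectation at most $E\sigma$. Monotone convergence removes the restriction on $\sigma$, and the first half of (a) follows.

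The second half is proved in the same way, with $u/Q<y_-<x<s$, with $\theta<0$, and with $Y:=J^-(Nz,T+2)$. The function $\Phi$ is then decreasing, and the last exponent in the display becomes $(1-\gamma)(|\theta|-\kappa N)$.

For (b), use (8) to choose a path $y_-=z_0<\dots<z_n=Qs$ of cost less than $a+\varepsilon$. Given $Z_{i-1}\ge Nz_{i-1}$ and the past, the probability of $Z_i\ge Nz_i$ is at least $P(T(Nz_{i-1})+1\ge Nz_i/\lambda)$. Multiply these bounds and apply Lemma 2(c). A decreasing path from $y_+$ to $s/Q$ is treated in the same way, and we take the larger of the two path lengths for $n$. $\square$

**4. The three regimes.** By Lemma 3 there are unique rates $\lambda_1,\lambda_2\in(\lambda_-,\lambda_+)$ with

$$(11)\qquad a(\lambda_1)=Q\,b(\lambda_1),\qquad a(\lambda_2)=b(\lambda_2),$$

and $\lambda_1<\lambda_2$.

THEOREM 5. *Under each of the rules* (i)–(iii), *the chain $X$ is*

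- *positive recurrent if $\lambda<\lambda_1$,*
- *null recurrent if $\lambda_1<\lambda<\lambda_2$,*
- *transient if $\lambda>\lambda_2$.*

*In the first case the stationary interval length has a finite exponential moment. In particular, the maximum stable throughput is $\lambda_1$.*

PROOF. By the coupling in $\lambda$ we may assume that $\lambda_-<\lambda<\lambda_+$. In each case below we choose $\varepsilon$ small, and then $j_0$ so large that $Q^{j_0}y_->\lambda$ and all estimates hold for $N\ge Q^{j_0}$.

Let $Z_0\ge Ns$ and let $\sigma\ge0$ be the first time at which the chain is outside $[Ny_-,NQs)$. Denote the probabilities of an upward and a downward exit by $P_\uparrow$ and $P_\downarrow$. Lemma 4(b), applied at the times $0,n,2n,\dots$, gives

$$P_\uparrow\ge e^{-N(a+\varepsilon)}\sum_{k\ge0}P(\sigma>kn)\ge n^{-1}e^{-N(a+\varepsilon)}E\sigma .$$

In particular, $E\sigma<\infty$. Lemma 4(a) gives $P_\downarrow\le e^{-N(b-\varepsilon)}E\sigma$. Hence, for large $N$ and $Z_0\ge Ns$,

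$$(12)\qquad P\bigl(Z\text{ reaches }[NQs,\infty)\text{ before }(0,Ny_-)\bigr)\ge\bigl(1+e^{N(a-b+3\varepsilon)}\bigr)^{-1}.$$

Similarly, for $Z_0\le Ns$,

$$(13)\qquad P\bigl(Z\text{ reaches }(0,Ns/Q]\text{ before }(Ny_+,\infty)\bigr)\ge\bigl(1+e^{N(b-a+3\varepsilon)}\bigr)^{-1}.$$

Suppose that $a<b$. The product of the bounds (12) over $N\ge Q^{j_0}$ is then positive. Thus a chain started in $[Q^{j_0}s,\infty)$ avoids $\lambda$ forever with positive probability, and $X$ is transient.

Suppose that $a>b$. The product of the bounds (13) is positive, so from every starting point the chain reaches $(0,Q^{j_0}s]$ with probability bounded away from $0$. From there it jumps to $\lambda$ with probability at least $\exp(-Q^{j_0}s)$. By Lévy's zero–one law it reaches $\lambda$ almost surely, and $X$ is recurrent.

Suppose that $b\le a<Qb$. From $\lambda$ the chain can jump to $[Q^{j_0}s,\infty)$. By (12), the probability that it reaches $[Q^js,\infty)$ before returning to $\lambda$ is at least

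$$C\,2^{-j}\exp\Bigl(-Q^j\,\frac{a-b+3\varepsilon}{Q-1}\Bigr),$$

where $C>0$ does not depend on $j\ge j_0$. From there, a return to $\lambda$ requires a passage to $(0,Q^jy_-)$. By Lemma 4(a) this takes expected time at least $\exp(Q^j(b-\varepsilon))$. Since $(a-b)/(Q-1)<b$, the product of the two bounds tends to infinity with $j$. Hence the mean return time to $\lambda$ is infinite.

Suppose, finally, that $a>Qb$. Start at $Z_0=\lambda$ and put $B_j:=(Q^jy_+,Q^{j+1}y_+]$ for $j\ge j_0$. Call a time $k$ *good* if $Z_k\in B_j$ and the next visit to $(0,Q^js]$ occurs within $n$ steps. By Lemma 4(b) with $N=Q^{j+1}$,

$$P(k\text{ is good})\ge e^{-Q^{j+1}(b+\varepsilon)}P(Z_k\in B_j).$$

At most $n$ good times share the same next visit. So the number of good $k<l$ is at most $n$ times the number of passages from $(0,Q^js]$ to $(Q^jy_+,\infty)$ completed by time $l$. Lemma 4(a) with $N=Q^j$ yields

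$$\frac1l\sum_{k<l}P(Z_k\in B_j)\le n\exp\bigl(-Q^j(a-Qb-(Q+1)\varepsilon)\bigr)\qquad\text{for all }l\in\mathbb N.$$

The averaged laws of $Z_k$ on $\lambda\mathbb N$ are therefore tight, which implies positive recurrence. The stationary probability of $B_j$ obeys the same bound, and this gives the exponential moment.

Lemma 3 translates these four statements into the theorem. $\square$

The two equations in (11) make different comparisons. Recurrence depends on the direction in which a well is left, so the two barriers of the same well are compared. Positive recurrence depends on the flow between neighboring wells, so the upward barrier of one well is compared with the downward barrier of the next, which is on a scale $Q$ times larger.

The proof also shows that $X$ is recurrent at $\lambda_1$ and not positive recurrent at $\lambda_2$. We do not determine the exact type at these two rates, where the exponential orders in our estimates cancel.

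Instability below $\lambda_+$ is mild. By Lemma 4(a), the probabilities that $Z$ exceeds $Q^jy_+$ before time $\exp(Q^ja/2)$ are summable in $j$. Hence $Z_k=O(\log k)$ almost surely for every $\lambda<\lambda_+$, even in the transient case.

For $Q=2$ and $K=1$ the interval $(\lambda_-,\lambda_+)$ is very short, but it widens with $K$, as observed in [11]. Indeed, $\log\xi_K-\log K\to0$ in probability, so (4) shows that $\lambda_+/\lambda_-\to Q$ as $K\to\infty$.

**5. An application to the binary algorithm.** Let $Q=2$ and $K=1$. The total cost under rule (i) is twice that under rule (ii), so the thresholds for (i) are half of those for (ii). We calculate with (ii). Here $g=1-\bar g$ with $\bar g(x):=(1+x)e^{-x}$, and $\omega=9.06472\ldots$. From (3) and $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$ we obtain

$$(14)\qquad \frac{m(z)}z=\frac{1+\alpha\cos\psi+r(z)}{\log2},\qquad\alpha:=\frac{2|\Gamma(1+i\omega)|}{\sqrt{1+\omega^2}}=1.08385\ldots\cdot10^{-6}.$$

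In this formula $\psi=\omega\log z+\text{const}$, and the higher harmonics satisfy $|r(z)|\le10^{-12}$ and $|zr'(z)|\le2\cdot10^{-11}$.

We need an explicit quadratic approximation to $H$. The variance in the next lemma is well studied, see [4] and the references there, but crude bounds suffice and we derive them directly.

LEMMA 6. *Let $\theta_0:=4\cdot10^{-6}$ and $\eta:=2.2\cdot10^{-3}$. There is a constant $v\ge2.16$ such that*

$$\bigl|H(z,\theta)-\theta m(z)-\tfrac12vz\theta^2\bigr|\le\tfrac12\eta vz\theta^2\qquad\text{for all }z>0,\ |\theta|\le\theta_0.$$

PROOF. Let $\theta$ be complex with $|\theta|\le1/10$, and put $A(x):=Ee^{\theta T(x)}$. Decomposition at the root gives

$$A(x)-1=e^\theta\bigl(A(x/2)^2-1\bigr)+(e^\theta-1)g(x).$$

We have $|e^\theta-1|\le0.1052$ and $g(x)\le x^2/2$. Truncating the tree, using induction on its depth and then dominated convergence, we get

$$(15)\qquad |A(x)-1|\le x^2/8\qquad\text{for }x\le3/2.$$

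The function $G:=e^\theta A$ satisfies $G(2x)=G(x)^2+(e^\theta-e^{2\theta})\bar g(2x)$. Fix $x\in[3/4,3/2]$ and let $\ell_0:=\theta+\log A(x)$. By (15), $|\ell_0|\le x/2-0.16$. Suppose that $G(2^kx)=\exp(2^k\ell_k)$ with $|\ell_k|\le x/2$. With $y:=2^{k+1}x$ we then have

$$\Bigl|\frac{G(y)}{G(y/2)^2}-1\Bigr|\le0.1163\,(1+y)e^{-y/2}\le0.142.$$

Taking the principal logarithm of this quotient defines $\ell_{k+1}$ with $|\ell_{k+1}-\ell_k|\le0.16\cdot2^{-k-1}$, so the induction continues. The $\ell_k$ converge uniformly to an analytic extension of $H(x,\cdot)$. By homogeneity, $|H(z,\theta)|\le z/2$ for all $z>0$ and $|\theta|\le1/10$. Cauchy's estimates now give, for $|\theta|\le\theta_0$,

$$(16)\qquad \bigl|H(z,\theta)-\theta m(z)-\tfrac12v(z)\theta^2\bigr|\le501z|\theta|^3,\qquad v(z):=\lim_{N\to\infty}\frac{\operatorname{var}T(Nz)}N.$$

Decomposition at the root also shows that $\operatorname{var}T(x)=2\operatorname{var}T(x/2)+\varphi(x)$, where

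$$\varphi(x):=\bar g(x)\Bigl(g(x)+2\sum_{j\ge1}2^jg(2^{-j}x)\Bigr).$$

By (15), $\operatorname{var}T(x)=O(x^2)$ as $x\to0$. Hence $v(z)$ is the sum in (2). Denote the integrals in (2) by $\varphi_k$, and put $v:=\varphi_0/\log2$.

From $g(x)=x^2\int_0^1ye^{-xy}\,dy$ we see that $g(x)/x^2$ decreases on $(0,\infty)$, and that $|g(x)|\le|x|^2/2$ for $\Re x\ge0$. The first property gives

$$\varphi_0\ge3\int_0^\infty g(x)\bar g(x)x^{-2}\,dx=3/2,$$

so that $v\ge2.16$. By the second we may move the integral for $\varphi_k$, $k\ne0$, to the ray with argument $-\operatorname{sgn}(k)\arccos(1/5)$. This gives

$$|\varphi_k|\le e^{-\omega|k|\arccos(1/5)}\cdot\frac32\int_0^\infty(1+y)e^{-y/5}\,dy\le45\,(4.1\cdot10^{-6})^{|k|}.$$

Thus $|v(z)-vz|\le2.5\cdot10^{-4}vz$. Together with (16) this proves the lemma. $\square$

THEOREM 7. *For the standard binary algorithm, that is, rule* (i) *with $Q=2$ and $K=1$,*

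$$|\lambda_1-0.3465735491|<10^{-9},\qquad|\lambda_2-0.3465736315|<10^{-9}.$$

*In particular, $X$ is null recurrent at $\lambda=(\log2)/2=0.3465735902\ldots$. Under rule* (ii) *with $K=1$ the thresholds are twice as large, and $X$ is null recurrent at $\lambda=\log2$.*

PROOF. We continue with rule (ii) and write $\lambda=(\log2)/(1+\alpha\tau)$ with $|\tau|\le1/5$. By (14),

$$\rho(z):=\frac1\lambda-\frac{m(z)}z=\frac\alpha{\log2}\Bigl(\tau-\cos\psi-\frac{r(z)}\alpha\Bigr).$$

This function takes both signs, so $\lambda_-<\lambda<\lambda_+$. It satisfies $|\rho(z)|\le1.9\cdot10^{-6}$ and $|z\rho'(z)|\le1.5\cdot10^{-5}$. We first compare the barriers with the integrals

$$I(z,w):=\frac2{\lambda v}\int_z^w\rho(x)\,dx.$$

Consider a step from $z$ to $w$, either upward within $[s,u]$ or downward within $[u/2,s]$. In both cases $I(z,w)\ge0$ and $w\ge z/2$. Let $J$ be the cost of the step, and put

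$$\Delta:=|w-z|,\qquad D:=|w/\lambda-m(z)|=\Delta/\lambda+z|\rho(z)|,\qquad S:=\frac{D^2}{2vz}.$$

The bound on $\rho'$ and $\Delta\le\lambda D$ give

$$(17)\qquad \Bigl|I(z,w)-\frac{2\Delta|\rho(z)|}{\lambda v}\Bigr|\le\frac{3\cdot10^{-5}\Delta^2}{\lambda vz}\le\eta'S,\qquad\eta':=5\cdot10^{-5}.$$

Moreover, $2\Delta|\rho(z)|/(\lambda v)\le S$, with equality if $\Delta=\lambda z|\rho(z)|$.

If $D\le(1+\eta)vz\theta_0$, then Lemma 6 with $|\theta|=D/((1+\eta)vz)$ gives $J\ge S/(1+\eta)$. Otherwise we take $|\theta|=\theta_0$ and get $J\ge\theta_0D/2\ge I(z,w)$, because $2|\rho|/v\le\theta_0/2$. Thus every step satisfies

$$J\ge\frac{I(z,w)}{(1+\eta)(1+\eta')}.$$

For a bound in the other direction, consider the particular step $w=z+\lambda z\rho(z)$. Here $D=2z|\rho(z)|\le(1-\eta)vz\theta_0/2$. By Lemma 6 the concave function $\theta\mapsto\theta w/\lambda-H(z,\theta)$ is nonpositive at $\pm\theta_0$, so its supremum is attained between these points. Lemma 6 and (17) then give

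$$J\le\frac S{1-\eta}\le\frac{I(z,w)}{(1-\eta)(1-\eta')}.$$

The map $z\mapsto z+\lambda z\rho(z)$ is strictly increasing. Its orbits from $s+\delta$ and $s-\delta$ converge monotonically to $u$ and $u/2$, respectively. Summing along paths and using (8), we find that $\log(a/I(s,u))$ and $\log(b/I(s,u/2))$ both have modulus at most $2.3\cdot10^{-3}$.

We now change to the variable $\psi$, for which $dz$ is proportional to $e^{\psi/\omega}d\psi$. Choose the additive constant modulo $2\pi$ so that $u/2$, $s$ and $u$ correspond to points of $(-\pi,0)$, $(0,\pi)$ and $(\pi,2\pi)$. Put

$$B(\tau):=\int_{-\pi}^\pi(\cos\psi-\tau)^+e^{\psi/\omega}\,d\psi,\qquad R(\tau):=\log\frac{\sqrt2\,B(-\tau)}{B(\tau)}.$$

Since $e^{\pi/\omega}=\sqrt2$, we have $\int_0^{2\pi}(\tau-\cos\psi)^+e^{\psi/\omega}\,d\psi=\sqrt2B(-\tau)$. As $|r|/\alpha\le10^{-6}$, it follows that

$$(18)\qquad R(\tau-10^{-6})-0.0046\le\log(a/b)\le R(\tau+10^{-6})+0.0046.$$

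The bound $\cos\psi-\tau\le1-\tau$ gives $-B'(\tau)\ge B(\tau)/(1-\tau)$. Hence

$$R'(\tau)\ge\frac1{1+\tau}+\frac1{1-\tau}\ge2.$$

For $\tau=\cos\beta$ with $0<\beta<\pi$, integration by parts yields

$$B(\tau)=\frac{\omega^2}{1+\omega^2}\Bigl(e^{\beta/\omega}(\sin\beta-\omega\cos\beta)+e^{-\beta/\omega}(\sin\beta+\omega\cos\beta)\Bigr).$$

At $\tau_*:=(1+\omega^2)^{-1/2}$ we have $\sin\beta=\omega\cos\beta$, and therefore $B(-\tau_*)=\sqrt2B(\tau_*)$. So $R(\tau_*)=\log2$ and $R(-\tau_*)=0$.

By (18) and Lemma 3, the values of $\tau$ that solve the two equations (11) lie within $0.0024$ of $\tau_*$ and $-\tau_*$, respectively. For rule (i) this means that $\lambda_1$ and $\lambda_2$ lie within $9.1\cdot10^{-10}$ of

$$\frac{\log2}{2(1+\alpha\tau_*)}\qquad\text{and}\qquad\frac{\log2}{2(1-\alpha\tau_*)}.$$

Inserting $\alpha\tau_*=1.1884\ldots\cdot10^{-7}$ completes the proof. $\square$

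For comparison, the drift criterion gives $\lambda_-\approx0.34657321$ and $\lambda_+\approx0.34657397$ for this algorithm; see [9], and [5] for finer asymptotics of $EL_n$. The values $(\log2)/2$ for rule (i) and $\log2$ for rule (ii), the latter as in [13, 14], come from omitting the periodic term in (14). By Theorem 7, each is strictly larger than the true maximum stable throughput.
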